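\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf Drawing blowups of planar graphs\\ with orthogonal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a planar graph, and for $r\ge2$ let $rG$ be its $r$-blowup, in which each vertex is replaced by $r$ nonadjacent copies. We show that $rG$ has thickness at most $r$ for every planar $G$ if and only if there are three mutually orthogonal Latin squares of order $r$. For 3-colorable planar graphs, and for the split thickness of all planar graphs, the exact condition is the existence of two such squares. This determines the largest thickness of a planar $r$-blowup for every $r\ne10$, and shows that the case $r=10$ is equivalent to a classical problem on Latin squares. We also answer two questions of Eppstein by constructing a 3-colorable planar graph and a 4-connected planar graph whose 2-blowups are not biplanar.
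\end{abstract}

\section{Introduction}

The \emph{thickness} of a graph $H$, denoted $\theta(H)$, is the least number of planar graphs whose union is $H$, and $H$ is \emph{biplanar} if $\theta(H)\le2$. The \emph{$r$-blowup} $rG$ of a graph $G$ has $r$ \emph{copies} $v^1,\ldots,v^r$ of each vertex $v$ of $G$, with $u^i$ adjacent to $v^j$ exactly when $u$ is adjacent to $v$. In a survey of Ringel's Earth--Moon problem, E.~Gethner~\cite{gethner} conjectured that the 2-blowup of every planar graph is biplanar. Earlier, Albertson, Boutin and Gethner~\cite{abg} had shown that $\theta(2G)$ is at most the arboricity of $G$, and so is at most 3 when $G$ is planar.

The \emph{split thickness} $\sigma(H)$ is the least $s$ such that $H$ can be made planar by splitting each vertex into at most $s$ vertices that share out its edges~\cite{split}. Always $\sigma(H)\le\theta(H)$. If $G$ is a planar triangulation on $n$ vertices, then $rG$ has $rn$ vertices and $r^2(3n-6)$ edges, and Euler's formula gives
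\[\theta(rG)\ge\sigma(rG)\ge r\qquad\text{when } n\ge2r.\]
Thus the natural form of Gethner's conjecture for general $r$ is that $\theta(rG)\le r$ for all planar $G$. D.~Eppstein disproved the conjecture for $r=2$ and obtained positive results under restrictions on the chromatic number.

\begin{thm}[\cite{eppstein}]\label{thm:epp}
There are planar graphs $G$ with $\sigma(2G)>2$. For every $r$, a planar graph $G$ satisfies $\sigma(rG)\le r$ if it is 3-colorable, and $\theta(rG)\le r$ if it is bipartite.
\end{thm}

Eppstein's counterexamples are built by repeatedly inserting vertices of degree 3, so they are neither 3-colorable nor 4-connected. He asked in~\cite{eppstein} whether the 2-blowup of a 3-chromatic planar graph can fail to be biplanar, and he asked the same for 4-connected planar graphs.

In this paper we answer both questions, and we find exactly when the bound $r$ holds. Let $N(r)$ denote the largest number of mutually orthogonal Latin squares of order $r$. Our main result shows that the failure at $r=2$ is one of a very few exceptions, each caused by a shortage of such squares.

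\begin{thm}\label{thm:main}
Let $r\ge2$.
\begin{enumerate}
\item\label{m1} Every planar graph $G$ has $\theta(rG)\le r$ if and only if $N(r)\ge3$.
\item\label{m2} Every planar graph $G$ has $\sigma(rG)\le r$ if and only if $N(r)\ge2$.
\item\label{m3} Every 3-colorable planar graph $G$ has $\theta(rG)\le r$ if and only if $N(r)\ge2$.
\end{enumerate}
\end{thm}

Since $N(2)=1$, part~\ref{m3} answers Eppstein's first question affirmatively. The known results on $N(r)$ give the following values.

\begin{cor}\label{cor:values}
Let $r\ge2$. The maximum of $\theta(rG)$ over all planar graphs $G$ is $r+1$ for $r=2,3,6$, and is $r$ for $r\ne2,3,6,10$. For $r=10$ it is 10 if $N(10)\ge3$, and 11 otherwise.

The maximum of $\sigma(rG)$ over all planar graphs, and the maximum of $\theta(rG)$ over all 3-colorable planar graphs, are both $r+1$ for $r=2,6$ and $r$ for every other $r$.
\end{cor}

Whether $N(10)\ge3$ is a long-standing problem in design theory, and we do not decide it here.

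Albertson, Boutin and Gethner~\cite{abg} studied the \emph{$r$-inflation} $G[r]$, which is obtained from $rG$ by making the copies of each vertex mutually adjacent. For inflations we have a second corollary.

\begin{cor}\label{cor:inflate}
For $r\ge11$ the maximum of $\theta(G[r])$ over all planar graphs $G$ is at least $r+\lceil (r-1)/6\rceil$ and at most $r+\lceil (r+2)/6\rceil$. These bounds differ by at most 1, and they agree when $r\equiv2,3,4\pmod 6$.
\end{cor}

The examples behind Thm.~\ref{thm:main} have many separating triangles. A different construction answers Eppstein's second question.

\begin{thm}\label{thm:four}
There is a 4-connected planar triangulation whose 2-blowup is not biplanar.
\end{thm}

Some problems that remain are listed in the last section.

\section{Background results on orthogonal arrays,\\ drawings and Euler's formula}

Throughout, $r\ge2$. An \emph{orthogonal array} $OA(k,r)$ has $r^2$ rows, $k$ columns and entries from $\{1,\ldots,r\}$, and every two of its columns are \emph{orthogonal}, meaning that they show each ordered pair of entries in exactly one row. We need the following standard facts; see~\cite[Part III]{handbook}. The statement about two squares is due to Tarry for $r=6$, and was completed by Bose, Shrikhande and Parker~\cite{bsp}.

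\begin{thm}[\cite{bsp,handbook}]\label{thm:mols}
For $k\ge3$, an $OA(k,r)$ exists if and only if $N(r)\ge k-2$. We have $N(2)=N(6)=1$, $N(3)=2$, $N(10)\ge2$, and $N(r)\ge3$ for all $r\ne2,3,6,10$.
\end{thm}

A \emph{split drawing} of $rG$ is a simple plane graph $D$ whose vertex set consists of exactly $r$ \emph{images} of each vertex of $rG$, such that sending each image to the vertex it represents maps the edges of $D$ bijectively onto the edges of $rG$. The drawing is \emph{layered} if $V(D)$ is partitioned into $r$ \emph{layers} so that each layer contains one image of each vertex of $rG$ and no edge joins two layers. Isolated images may be added and repeated edges discarded. Hence $\sigma(rG)\le r$ if and only if $rG$ has a split drawing, and $\theta(rG)\le r$ if and only if it has a layered one.

An image of $v^i$ is said to lie \emph{over} $v$ and to have \emph{index} $i$. In the same way each edge or triangle of $D$ lies over an edge or triangle of $G$. There are $r^2$ vertices of $D$ over each vertex of $G$, and $r^2$ edges over each edge.

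Suppose now that $G$ is a planar triangulation on $n\ge4$ vertices and that $D$ is a split drawing of $rG$. Without changing the embedding, we add edges to $D$ until it becomes a simple plane triangulation $D^+$. The \emph{link} of a vertex of $D^+$ is the cycle formed by its neighbors in their cyclic order. A \emph{tile} is a face of $D^+$ whose three edges all belong to $D$, so that it is also a face of $D$. We call a vertex $v$ of $G$ \emph{clean} if every face of $D^+$ incident with a vertex over $v$ is a tile. Finally, a set of tiles is \emph{closed} if each edge of one of its members lies on two of its members.

The first part of the next lemma is the excess count that Eppstein~\cite{eppstein} used for $r=2$.

\begin{lem}\label{lem:clean}
With $G$, $D$ and $D^+$ as above, the following hold.
\begin{enumerate}
\item\label{c1} All but at most $24(r^2-1)$ vertices of $G$ are clean.
\item\label{c2} Let $v$ be clean and let $v^i$ be one of its copies. The links of the $r$ images of $v^i$ are cycles of $D$, and together they contain exactly one image of each copy of each neighbor of $v$.
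\item\label{c3} No nonempty set of tiles is closed.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $D$ has $r^2n$ vertices and $r^2(3n-6)$ edges, so the number of added edges is
\[(3r^2n-6)-r^2(3n-6)=6(r^2-1).\]
The two faces on an added edge have four vertices in all, which proves part~\ref{c1}.

If $v$ is clean, then all edges at an image of $v^i$, and all edges of its link, belong to $D$. Each edge of $rG$ at $v^i$ is represented in $D$ exactly once, and part~\ref{c2} follows.

The dual of $D^+$ is connected, so a nonempty closed set would contain every face of $D^+$. But at least one edge was added, and the faces on that edge are not tiles.
\end{proof}

\section{Results on 3-colorable graphs}

We begin with the construction that gives all of our upper bounds. Eppstein's proof of the positive statements in Thm.~\ref{thm:epp} is its special case for the three-column array of a cyclic group.

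\begin{lem}\label{lem:upper}
Let $G$ be a planar graph with a proper $k$-coloring, $k\ge2$. If an $OA(k,r)$ exists, then $\sigma(rG)\le r$. If an $OA(k+1,r)$ exists, then $\theta(rG)\le r$.
\end{lem}

\begin{proof}
Let $c:V(G)\to\{1,\ldots,k\}$ be the coloring. For each row $\rho$ of the array let $G_\rho$ be the subgraph of $rG$ induced by the vertices $v^{\rho(c(v))}$, $v\in V(G)$; it is isomorphic to $G$. If $uv$ is an edge of $G$, then the columns $c(u)$ and $c(v)$ are distinct and hence orthogonal. Thus each edge $u^iv^j$ lies in exactly one $G_\rho$. Each entry occurs $r$ times in each column, so each vertex of $rG$ lies in exactly $r$ of the graphs $G_\rho$. Drawing these $r^2$ graphs side by side gives a split drawing.

If the array has a further column, put $G_\rho$ in layer $\rho(k+1)$. Since this column is orthogonal to all the others, each vertex of $rG$ has exactly one image in each layer.
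\end{proof}

For the converse we build a graph from whose drawings an array can be read off. Start with a cycle of length $12r^2$, and join it completely to one vertex inside and one vertex outside. This is a 3-colorable triangulation with $24r^2$ faces. In each face $abc$ insert a new triangle $xyz$ together with the six edges
\[xb,\quad xc,\quad yc,\quad ya,\quad za,\quad zb.\]
Call the resulting triangulation $O_r$, and call the triangles $xyz$ its \emph{inner triangles}. Giving $x,y,z$ the colors of $a,b,c$, respectively, shows that $O_r$ is 3-colorable. Each vertex of an inner triangle has degree 4, and its neighbors induce a chordless 4-cycle.

\begin{lem}\label{lem:octa}
Let $D$ be a split drawing of $rO_r$. Then there is an inner triangle $xyz$ with $x$, $y$ and $z$ clean. For any such triangle, the vertices over $x$, $y$ and $z$ induce in $D$ a disjoint union of $r^2$ triangles, each of which lies over $xyz$ and bounds a tile.
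\end{lem}

\begin{proof}
The $24r^2$ inner triangles are vertex-disjoint, so by Lemma~\ref{lem:clean}.\ref{c1} one of them has three clean vertices $x,y,z$. Let $J$ be the subgraph of $D$ induced by the vertices over these three. It has $3r^2$ vertices and $3r^2$ edges.

Consider a copy of $x$, $y$ or $z$. By Lemma~\ref{lem:clean}.\ref{c2} the links of its $r$ images have total length $4r$. None of them is a triangle, because the corresponding neighborhood in $O_r$ contains no triangle. So every link has length 4, and every vertex of $J$ has degree 4 in $D^+$.

Next we show that $J$ has maximum degree at most 2. Suppose instead that $X\in V(J)$ has link $PQRS$ with $P,Q,R\in V(J)$. The link of $Q$ is a 4-cycle $XPTR$ for some vertex $T$. The link of $P$ is a 4-cycle containing the edges $SX$, $XQ$ and $QT$. Thus $S\ne T$ and this link is $SXQT$. For the same reason $SXQT$ is the link of $R$. The four faces at $P$ and the four faces at $R$ now form a closed set of tiles, contrary to Lemma~\ref{lem:clean}.\ref{c3}.

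Since $J$ has as many edges as vertices, it follows that each component $Z$ of $J$ is a cycle. Suppose that at every vertex $X$ of $Z$ the two neighbors on $Z$ are opposite on the link of $X$. Then the other two neighbors of $X$ are the third vertices of the two faces on each edge of $Z$ at $X$. Going around $Z$, we see that this pair of third vertices is the same for all edges of $Z$. The faces that contain an edge of $Z$ then form a closed set of tiles, which is again impossible.

So at some vertex of $Z$ the two neighbors on $Z$ are consecutive on the link. They are adjacent in $D$, and therefore $Z$ is a triangle that bounds a tile. Its vertices lie over three distinct vertices of $O_r$, which must be $x$, $y$ and $z$. As $J$ has $3r^2$ vertices, there are $r^2$ such triangles.
\end{proof}

From these $r^2$ triangles we form the \emph{array of $xyz$}. It has one row for each triangle. In columns named $x$, $y$ and $z$ it records the indices of the three vertices of the triangle. When $D$ is layered, one more column records the layer that contains the triangle.

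\begin{lem}\label{lem:array}
Every two columns of the array of $xyz$ are orthogonal.
\end{lem}

\begin{proof}
Each edge $x^iy^j$ is represented by exactly one edge of $D$, and that edge lies on exactly one of the $r^2$ triangles. Hence columns $x$ and $y$ are orthogonal, and the same holds for the other two pairs from $x,y,z$. In a layered drawing each copy $x^i$ has exactly one image in each layer, and that image lies on exactly one of the triangles. Hence the layer column is orthogonal to column $x$, and likewise to columns $y$ and $z$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}.\ref{m3}]
If $N(r)\ge2$, then an $OA(4,r)$ exists and Lemma~\ref{lem:upper} applies with $k=3$. Conversely, if $\theta(rO_r)\le r$, then Lemmas~\ref{lem:octa} and~\ref{lem:array} produce an $OA(4,r)$ from a layered drawing, and so $N(r)\ge2$.
\end{proof}

In particular $O_2$ is a 3-chromatic planar graph whose 2-blowup is not biplanar.

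\section{All planar graphs}

Let $O_r^*$ be obtained from $O_r$ by placing a new vertex in each inner triangle and joining it to the three vertices of that triangle. Each new vertex will supply one more column for the array. As Eppstein~\cite{eppstein} does for vertices of degree 3, we locate its images by looking at the drawing that remains when they are deleted.

\begin{thm}\label{thm:star}
If $rO_r^*$ has a split drawing, then an $OA(4,r)$ exists. If it has a layered drawing, then an $OA(5,r)$ exists.
\end{thm}

\begin{proof}
Let $D^*$ be the given drawing. Delete all vertices over the new vertices of $O_r^*$, keeping the embedding of what remains. This leaves a split drawing $D$ of $rO_r$, which is layered if $D^*$ is. Choose an inner triangle $xyz$ for $D$ as in Lemma~\ref{lem:octa}. Let $\mathcal T$ be the set of $r^2$ tiles described there, and let $w$ be the new vertex in $xyz$.

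A vertex $W$ of $D^*$ over $w$ lies in a face of $D$, and all its neighbors are on the boundary of that face. If $W$ has a neighbor, then this face is incident with a vertex over one of the clean vertices $x,y,z$, and so it is a tile. Thus $W$ has degree at most 3. Each copy of $w$ has $3r$ neighbors and $r$ images, so in fact every such $W$ has degree exactly 3. It therefore lies in a tile of $\mathcal T$ and is adjacent to all three corners.

The edges at $W$ divide this tile into three regions, none of which is incident with all three corners. Hence no tile contains two vertices over $w$. There are $r^2$ vertices over $w$, so each tile of $\mathcal T$ contains exactly one. Add to the array of $xyz$ a column $w$ that records the index of this vertex.

The edges of $D^*$ over $wx$ correspond one-to-one to the rows, and each edge $w^ix^j$ is represented once. So column $w$ is orthogonal to column $x$, and likewise to columns $y$ and $z$. If $D^*$ is layered, then each vertex over $w$ is in the same layer as the corners of its tile, and each copy of $w$ has one image in each layer. So column $w$ is also orthogonal to the layer column. Together with Lemma~\ref{lem:array}, this gives four mutually orthogonal columns in the first case and five in the second.
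\end{proof}

The rest of the main theorem and its two corollaries now follow.

\begin{proof}[Proof of Thm.~\ref{thm:main}.\ref{m1} and~\ref{thm:main}.\ref{m2}]
Every planar graph is 4-colorable~\cite{ah,rsst}. By Thm.~\ref{thm:mols} and Lemma~\ref{lem:upper} with $k=4$, the conditions $N(r)\ge3$ and $N(r)\ge2$ are sufficient in parts~\ref{m1} and~\ref{m2}, respectively. By Thms.~\ref{thm:mols} and~\ref{thm:star} they are necessary, already for the one graph $O_r^*$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:values}]
All three maxima are at least $r$, by Euler's formula applied to the 3-colorable triangulation $O_r$. Thms.~\ref{thm:main} and~\ref{thm:mols} tell us when each is equal to $r$. It remains to see that $\theta(rG)\le r+1$ for planar $G$ when $r=2,3,6,10$. For $r=2$ this is the bound from~\cite{abg} quoted in Section~1. In the other three cases $N(r+1)\ge3$, and $rG$ is a subgraph of $(r+1)G$.
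\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:inflate}]
The graph $G[r]$ is the union of $rG$ and vertex-disjoint copies of $K_r$. For $r\ge11$ we have $\theta(rG)\le r$, and $\theta(K_r)=\lceil(r+2)/6\rceil$ by~\cite{ag,bh}. This gives the upper bound.

If $G$ is a triangulation on $n$ vertices, Euler's formula gives
\[\theta(G[r])\ge\frac{r^2(3n-6)+nr(r-1)/2}{3rn-6}.\]
The right side tends to $r+(r-1)/6$ as $n$ grows. Since the thickness is an integer, the lower bound follows.
\end{proof}

\section{Four-connected graphs}

In this section $r=2$, the graph $G$ is a planar triangulation in which every triangle bounds a face, and $D$ is a layered drawing of $2G$. We first show that near vertices of odd degree the drawing is governed by a set of edges of $G$ that obeys a few local rules. Then we construct a triangulation in which the rules cannot be met.

Call a vertex of $G$ \emph{good} if it is clean and has odd degree, and \emph{sound} if it and all its neighbors are good. A face of $G$ is \emph{good} if its three vertices are. The \emph{label} of a tile over a face $uvw$ is the triple of indices of its corners. Distinct tiles over the same face have distinct labels, because the label determines the three edges of the tile.

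\begin{lem}\label{lem:face}
There are exactly four tiles over a good face, and each copy of each vertex of the face occurs in two of them. For each edge $e$ of the face, one of the following holds.
\begin{enumerate}
\item\label{f1} Each of the four edges over $e$ lies on exactly one of these tiles.
\item\label{f2} Two of the edges over $e$ lie on two of these tiles each, and the other two lie on none.
\end{enumerate}
The second case occurs for at most one edge of the face.
\end{lem}

\begin{proof}
Let $v$ be a good vertex with neighbors $u_1,\ldots,u_d$ in cyclic order, and fix a copy $v^i$. The tiles at the two images of $v^i$ correspond to the edges of their links. Since every triangle of $G$ bounds a face, each link edge lies over some edge $u_ju_{j+1}$, with subscripts taken modulo $d$. Let $m_j$ be the number of link edges over $u_ju_{j+1}$. By Lemma~\ref{lem:clean}.\ref{c2} the links have two vertices over $u_j$, so $m_{j-1}+m_j=4$ for every $j$. As $d$ is odd, every $m_j$ equals 2. This proves the first assertion.

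Let $uvw$ be a good face and let $e=uv$. If case~\ref{f1} fails, then two of the four labels have the same pair of indices $(i,j)$ at $u$ and $v$. By the first assertion the other two labels both have the pair $(3-i,3-j)$, and case~\ref{f2} holds. Two labels that agree at $u$ and $v$ must differ at $w$. Hence the labels show all four pairs of indices at $u$ and $w$, and also at $v$ and $w$, so that case~\ref{f1} holds for $uw$ and $vw$.
\end{proof}

Let $e$ be an edge at a sound vertex. Each edge over $e$ lies on two tiles in all, and these lie over the two good faces that contain $e$. So case~\ref{f2} holds for $e$ in both of these faces or in neither. If it holds in both, we call $e$ a \emph{crease}. A sound vertex is \emph{creased} if it is incident with a crease, and otherwise it is \emph{smooth}.

\begin{lem}\label{lem:rules}
The creases have the following properties.
\begin{enumerate}
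\item\label{r1} A creased vertex is incident with exactly two creases, and no face contains two creases.
\item\label{r2} Every face with three sound vertices has a creased vertex.
\item\label{r3} If two creased vertices $u$ and $v$ are joined by an edge that is not a crease, then every sound neighbor of $v$ is creased.
\item\label{r4} No cycle of creases bounds a closed disk in which every vertex is sound.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:face} no face contains two creases. Let $v$ be sound, with neighbors $u_1,\ldots,u_d$ in cyclic order, and consider the two links belonging to a copy $v^i$. If $vu_j$ is not a crease, then each of the two link vertices over $u_j$ has one link neighbor over $u_{j-1}$ and one over $u_{j+1}$. If $vu_j$ is a crease, then one of these vertices has both its link neighbors over $u_{j-1}$, and the other has both over $u_{j+1}$.

Suppose that $v$ is smooth. Then each link winds around the cycle $u_1\cdots u_d$ without turning back. The two links have total length $2d$, so each has exactly one vertex over each $u_j$.

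Suppose instead that $v$ is incident with $s\ge1$ creases. Their other ends divide the cycle $u_1\cdots u_d$ into $s$ arcs. The link edges over any one arc form a single cycle, which turns back at the two ends of the arc and contains both link vertices over each interior vertex of the arc. There are two links, so $s=2$. This proves part~\ref{r1}.

The two images of $v^i$ lie in different layers, so we have also shown the following.
\begin{quote}
$(*)$ Let $v$ be sound, and suppose that the edge $uv$ is not a crease. Then for each $i$ the edges representing $v^iu^1$ and $v^iu^2$ lie in the same layer if $v$ is creased, and in different layers if $v$ is smooth.
\end{quote}

For part~\ref{r2}, suppose that $uvw$ is a face with three smooth vertices. None of its edges is a crease, so any two of its four labels agree in at most one position. Each label agrees with another label in each of the three positions, and hence any two labels agree in exactly one. There are only two layers, so two of the four tiles lie in the same layer. Say that their labels agree at $v$. Then they differ at $u$, and this contradicts $(*)$.

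For part~\ref{r3}, let $v$ be creased. Over each of its two arcs lie one link belonging to $v^1$ and one belonging to $v^2$. The two links belonging to the same copy are in different layers. Hence the two links over one arc share a layer if and only if the two links over the other arc do. Let $u'$ be a sound neighbor of $v$ such that $u'v$ is not a crease. Applying $(*)$ at $u'$, we see that $u'$ is creased if and only if the two links over the arc through $u'$ share a layer. This holds for $u'=u$, and therefore for every such $u'$. A sound neighbor joined to $v$ by a crease is creased by definition.

For part~\ref{r4}, consider the tiles over the faces in such a disk. If an edge of one of them lies over an interior edge of the disk, then both tiles on that edge are in the set. If it lies over the boundary, the same is true by the definition of a crease. So the set is closed, contrary to Lemma~\ref{lem:clean}.\ref{c3}.
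\end{proof}

Our building block $I$ is the icosahedron with one edge deleted. It is a triangulated disk bounded by a 4-cycle $PAQC$. It has eight interior vertices, whose neighbors are listed in cyclic order in Table~\ref{tab:block}. We call $P$ and $Q$ the \emph{major} corners of $I$; each has three interior neighbors. The \emph{minor} corners $A$ and $C$ each have two. The block has the two symmetries
\[(p\,q)(a\,b)(c\,d)(P\,Q)\qquad\text{and}\qquad(x\,y)(a\,c)(b\,d)(A\,C).\]

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
Vertex&Neighbors&Vertex&Neighbors\\
\hline
$x$&$y,p,a,b,q$&$a$&$x,p,P,A,b$\\
$y$&$x,q,d,c,p$&$b$&$x,a,A,Q,q$\\
$p$&$x,y,c,P,a$&$c$&$y,d,C,P,p$\\
$q$&$x,b,Q,d,y$&$d$&$y,q,Q,C,c$\\
\hline
\end{tabular}
\caption{The interior vertices of the block $I$}
\label{tab:block}
\end{center}
\end{table}

\begin{lem}\label{lem:block}
Suppose that a disk in $G$ is triangulated as a copy of $I$ and that its twelve vertices are sound. Then its major corners are creased and its minor corners are smooth.
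\end{lem}

\begin{proof}
Let $F$ be the set of creased vertices of $I$. We first show that every edge of $I$ with both ends in $F$ is a crease.

If not, then by Lemma~\ref{lem:rules}.\ref{r3} some face of $I$ has all three vertices in $F$. Each vertex of such a face lies on an edge of the face that is not a crease, so by the same rule all its neighbors in $I$ belong to $F$. Repeating this argument from face to face gives $F=V(I)$. The two creases at $x$ lead to nonconsecutive neighbors of $x$. Since $x$ has degree 5, these are the two sides $v^-$ and $v^+$ of a single neighbor $v$. The faces $xv^-v$ and $xvv^+$ already contain creases, so none of $vv^-$, $vx$ and $vv^+$ is a crease. But $v$ also has degree 5, and its two remaining edges lie on a common face. Thus $v$ cannot be incident with two creases, a contradiction.

By Lemma~\ref{lem:rules} we now know three things about $F$. It meets every face of $I$. It induces no cycle in $I$. Each interior vertex of $I$ that belongs to $F$ has exactly two neighbors in $F$, and these are not consecutive around it. Up to symmetry there are three cases.

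Case A. Neither $x$ nor $y$ is in $F$. The faces $xyp$ and $xyq$ give $p,q\in F$. The two neighbors of $p$ in $F$ must be $a$ and $c$, and those of $q$ must be $b$ and $d$. Then $F$ contains the cycle $pabqdc$, which is impossible.

Case B. We have $x\in F$ and $y\notin F$. By symmetry the neighbors of $x$ in $F$ are either $p$ and $b$, or $p$ and $q$.

Suppose they are $p$ and $b$. The face $yqd$ gives $d\in F$, and the neighbors of $d$ in $F$ must be $Q$ and $c$. Then $F$ contains the cycle $xpcdQb$.

Suppose they are $p$ and $q$, so that $a,b\notin F$. The face $ydc$ meets $F$, and by symmetry we may take $c\in F$. Now $p$ has the neighbors $x$ and $c$ in $F$, so $P\notin F$. Also $d\notin F$, as otherwise $F$ contains the cycle $xpcdq$. The second neighbor of $c$ in $F$ is therefore $C$, and that of $q$ is $Q$. Then $F$ contains the cycle $xpcCQq$. So Case B is impossible.

Case C. Both $x$ and $y$ are in $F$. Then $p,q\notin F$, exactly one of $a,b$ is in $F$, and exactly one of $c,d$ is in $F$. By symmetry take $a\in F$ and $b\notin F$. The face $qbQ$ gives $Q\in F$.

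Suppose that $c\in F$ and $d\notin F$. If $P\in F$, then $F$ contains the cycle $xaPcy$. If $P\notin F$, then the second neighbors of $a$ and $c$ in $F$ are $A$ and $C$, and $F$ contains the cycle $xaAQCcy$.

Hence $d\in F$ and $c\notin F$, and the face $pcP$ gives $P\in F$. The neighbors of $a$ in $F$ are now $x$ and $P$, so $A\notin F$. The neighbors of $d$ in $F$ are $y$ and $Q$, so $C\notin F$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:four}]
Take the square grid with vertex set $\{0,\ldots,46\}^2$, and name each unit cell by its lower left corner $(i,j)$. Fill each cell with a copy of $I$. If $i$ and $j$ are both even, put the major corners at $(i+1,j)$ and $(i,j+1)$. Otherwise put them at $(i,j)$ and $(i+1,j+1)$. Finally add a vertex in the outer face and join it to every vertex on the boundary of the grid. Let $G$ be the resulting triangulation.

A triangle of $G$ through an interior vertex of a block lies in that block. It bounds a face, since every triangle of the icosahedron does. The grid has no triangles and its boundary cycle has no chords, so any other triangle consists of the outer vertex and a boundary edge. Thus every triangle of $G$ bounds a face, and $G$ is 4-connected.

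Let $v$ be a grid vertex that is not on the boundary, and let $m$ be the number of blocks in which $v$ is a major corner. If all cells were filled in the second way, then $m$ would be 2. Exactly one of the four cells at $v$ is filled in the first way, so $m$ is 1 or 3. The degree of $v$ is $4+3m+2(4-m)=12+m$, which is odd. The interior vertices of the blocks have degree 5.

Suppose that $2G$ is biplanar, and take a layered drawing. The grid vertices in $\{1,\ldots,45\}^2$ can be divided among 81 vertex-disjoint squares, each made of $4\times4$ cells. By Lemma~\ref{lem:clean}.\ref{c1} at most 72 vertices of $G$ are not clean. So in one of these squares every vertex of $G$ is clean, and hence good. Let $v$ be the center of that square. All vertices of the four blocks at $v$ are sound. Since $m$ is 1 or 3, the vertex $v$ is a major corner of one of these blocks and a minor corner of another. By Lemma~\ref{lem:block} it is both creased and smooth, a contradiction.
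\end{proof}

\section{Concluding Questions}

\begin{enumerate}
\item The graph $O_2$ has separating triangles, and the graph of Thm.~\ref{thm:four} has chromatic number 4. Is there a planar graph that is both 3-colorable and 4-connected and whose 2-blowup is not biplanar? Is there a 5-connected planar graph whose 2-blowup is not biplanar?
\item For $r=3$ and $r=6$, does every 4-connected planar graph $G$ satisfy $\theta(rG)\le r$?
\item When $r\equiv0,1,5\pmod6$, which of the two values in Cor.~\ref{cor:inflate} is the largest thickness of the $r$-inflation of a planar graph?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{abg} M.~O. Albertson, D.~L. Boutin and E.~Gethner, The thickness and chromatic number of $r$-inflated graphs, \emph{Discrete Math.} 310 (2010), 2725--2734.

\bibitem{ag} V.~B. Alekseev and V.~S. Gon\v{c}akov, The thickness of an arbitrary complete graph, \emph{Mat. Sb.} 101(143) (1976), 212--230.

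\bibitem{ah} K.~Appel and W.~Haken, \emph{Every Planar Map is Four Colorable}, Contemp. Math. 98, Amer. Math. Soc., 1989.

\bibitem{bh} L.~W. Beineke and F.~Harary, The thickness of the complete graph, \emph{Canad. J. Math.} 17 (1965), 850--859.

\bibitem{bsp} R.~C. Bose, S.~S. Shrikhande and E.~T. Parker, Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture, \emph{Canad. J. Math.} 12 (1960), 189--203.

\bibitem{handbook} C.~J. Colbourn and J.~H. Dinitz (eds.), \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, 2007.

\bibitem{eppstein} D.~Eppstein, On the biplanarity of blowups, arXiv:2301.09246, 2023.

\bibitem{split} D.~Eppstein, P.~Kindermann, S.~Kobourov, G.~Liotta, A.~Lubiw, A.~Maignan, D.~Mondal, H.~Vosoughpour, S.~Whitesides and S.~Wismath, On the planar split thickness of graphs, \emph{Algorithmica} 80 (2018), 977--994.

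\bibitem{gethner} E.~Gethner, To the Moon and beyond, in \emph{Graph Theory: Favorite Conjectures and Open Problems 2} (R.~Gera, T.~W. Haynes and S.~T. Hedetniemi, eds.), Springer, 2018, 115--133.

\bibitem{rsst} N.~Robertson, D.~Sanders, P.~Seymour and R.~Thomas, The four-colour theorem, \emph{J. Combin. Theory Ser. B} 70 (1997), 2--44.

\end{thebibliography}

\end{document}
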